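\documentclass[prl,aps,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Chiral spin liquid correlations in triangular lattice $SU(N)$ Mott insulators:\\ exact large-$N$ results at one particle per site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the large-$N$ ground state correlations of the triangular lattice $SU(N)$ antiferromagnet with exchange $J$ and chiral three-site exchange $K_3$, keeping exactly one particle per site. For $0<K_3<\sqrt3J/2$ the energy per site is $-3J+2\pi(\sqrt3J-2K_3)/N+o(1/N)$. To leading order, the chirality is locked to a flux $\pi/N$ per triangle, and a color imbalance costs an energy linear in the imbalance. On the scale $\sqrt N$, all permutation correlators of every ground state converge to those of the Gutzwiller projected $SU(N)_1$ chiral spin liquid. The upper end of this window is sharp. The results hold in the thermodynamic limit and involve no mean-field approximation.
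\end{abstract}

\maketitle

Chiral spin liquids (CSLs) are the magnetic counterparts of fractional quantum Hall states~\cite{KL,WWZ}. Alkaline-earth atoms in optical lattices, whose interactions are $SU(N)$ symmetric~\cite{Gorshkov}, are a natural place to look for them. Hermele, Gurarie and Rey found a CSL in a saddle-point theory that becomes exact when $N$ and the number of particles per site both diverge~\cite{Hermele}. Similar calculations exist for the triangular lattice, with and without an external flux~\cite{Yao,Zhang}. At one particle per site, however, the site occupation of a mean-field state has fluctuations of order one, so that letting $N$ grow does not by itself justify this approximation.

The evidence at this filling has therefore been numerical. Nataf \emph{et al.}~\cite{Nataf} identified a CSL on the triangular lattice for $3\le N\le9$ by comparing exact spectra on up to 27 sites with projected wave functions of flux $\pi/N$ per triangle. Later work treated a time-reversal invariant $SU(3)$ model~\cite{Boos} and the square lattice~\cite{Chen}. Exact CSL wave functions of this type are known for specially designed parent Hamiltonians with couplings of infinite range~\cite{Tu,Shen}.

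In this Letter, we prove that the flux $\pi/N$ liquid describes the ground states of the short-range model of Ref.~\cite{Nataf} exactly as $N\to\infty$, and we find the range of couplings in which it does so. The Hamiltonian is
\begin{equation}
H=J\sum_{\langle i,j\rangle}P_{ij}+K_3\sum_{(i,j,k)}(iP_{ijk}+h.c.),
\label{H}
\end{equation}
with $J>0$ and a fundamental spin on each of the $N_s=L^2$ sites of an $L\times L$ torus. The operator $P_\sigma$ moves the spin at $x$ to $\sigma(x)$, and all triangles are oriented clockwise. By time reversal we may take $K_3\ge0$. We regard sites as complex numbers, with unit area per site and spacing $\ell$, so that $\ell^2=2/\sqrt3$. We set
\begin{equation}
g=\frac{2K_3}{\sqrt3J},\qquad E_N=\frac{2\sqrt3\pi J}{N}.
\end{equation}
For any state, pure or mixed, let $e=\langle H\rangle/N_s$, and let $\chi$ be the average of $\langle iP_{ijk}+h.c.\rangle$ over triangles. The color imbalance is $p=\frac12\sum_\alpha|\langle n_\alpha\rangle/N_s-1/N|$, where $n_\alpha$ counts the spins of color $\alpha$.

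The following statements hold at fixed $g$ along \emph{every} sequence with $N\to\infty$ and $N_s/N\to\infty$. In particular, the thermodynamic limit may be taken first.

(i) For $0\le g\le1$, the ground state energy per site is
\begin{equation}
e_0=-3J+(1-g)E_N+o(1/N).
\label{energy}
\end{equation}

(ii) For $0\le g<1$, all states obey
\begin{equation}
e\ge-3J+\big[1-g+\min(2g,1-g)\,p\big]E_N-o(1/N).
\label{cusp}
\end{equation}

(iii) Let $0<g<1$, and consider any states with $e=e_0+o(1/N)$. Then $\chi=-2\pi/N+o(1/N)$. Moreover, let $\sigma$ permute at most $k$ sites within a distance $r\sqrt N$ of each other, with $k$ and $r$ fixed, and let $\sigma_y$ be its translate by $y$. Uniformly in $\sigma$,
\begin{gather}
\frac1{N_s}\sum_y\Big|\langle P_{\sigma_y}\rangle-\sgn(\sigma)\prod_xG(\sigma(x),x)\Big|^2\to0,
\label{corr}\\
G(x',x)=\exp\Big[\frac\pi N\Big(\bar x'x-\frac{|x|^2+|x'|^2}2\Big)\Big].\nonumber
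\end{gather}

(iv) For $g>1$, there is a $c>0$ independent of $N$ such that eventually $e_0\le-3J-c$, and $\chi\le-c/2K_3$ in every ground state. The plateau in (iii) thus ends exactly at $g=1$.

The kernel $G/N$ is the projector on a lowest Landau level with flux $\pi/N$ per triangle. Equation~\eqref{corr} gives $\langle P_{xx'}\rangle\simeq-e^{-\pi|x-x'|^2/N}$, and assigns to each cyclic exchange the Aharonov--Bohm phase $2\pi/N$ per unit of enclosed area. We show below that the Gutzwiller projected CSL has the same limits. These results concern energy densities and equal-time correlations. We do not prove a spectral gap, the $N$-fold torus degeneracy or the edge spectrum.

\paragraph{Dual ferromagnet --}
The operators $\tau_\sigma=\sgn(\sigma)P_\sigma$ also represent the permutation group. On a triangle, let $\Pi_\pm$ project on the eigenvalues $\omega^{\pm1}$ of $P_{ijk}$, with $\omega=e^{2\pi i/3}$, and let $\Pi_s$ project on the sign representation of $\tau$. The character table of $S_3$ gives $\sum_{\rm bonds}(1-\tau_{ij})=3(\Pi_++\Pi_-)+6\Pi_s$ and $iP_{ijk}+h.c.=-\sqrt3(\Pi_+-\Pi_-)$. Hence $H+3JN_s=\sum_\triangle h_\triangle$, with
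\begin{equation}
h_\triangle=\frac{3J}2\big[(1-g)\Pi_++(1+g)\Pi_-+2\Pi_s\big].
\label{triangle}
\end{equation}
Writing the average of $\langle\Pi_\pm\rangle$ over triangles as $\pi\ell^2\nu_\pm/N$, we obtain
\begin{align}
e+3J&\ge E_N\big[(1-g)\nu_++(1+g)\nu_-\big],\nonumber\\
\chi&=-\frac{2\pi}N(\nu_+-\nu_-).
\label{nu}
\end{align}

Multiplication by the sign transposes Young diagrams. We may therefore regard the $\tau_\sigma$ as ordinary permutations of \emph{dual} spins, with any number of colors, restricted to diagrams $\lambda$ whose first row has length $\lambda_1\le N$ (compare the mapping between $SU(N)$ and $SU(N_s/N)$ models in Ref.~\cite{Gozel}). For $g<1$, Eq.~\eqref{triangle} is a ferromagnet in the dual spins. The constraint forbids more than $N$ of them to align and forces a texture on the scale $\sqrt N$.

We use the coordinate $z=x/\sqrt N$ and $\partial=\partial/\partial z$. A texture is a field of rank-one projectors $\rho(z)=|u(z)\rangle\langle u(z)|$. Define
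\begin{equation}
D_+=(1-\rho)\partial\rho,\qquad D_-=(1-\rho)\bar\partial\rho,
\end{equation}
and let $|\cdot|$ denote the Hilbert--Schmidt norm. Holomorphic textures are those with $D_-=0$~\cite{BP}. Relative to its center, a triangle has vertices $\zeta_j=\zeta_0\omega^{-j}$ with $|\zeta_0|^2=\ell^2/3N$. For smooth $\rho$, expanding the product state $\bigotimes_xu(x/\sqrt N)$ to first order in the $\zeta_j$ gives
\begin{equation}
N\langle\Pi_\pm\rangle\to\ell^2|D_\pm|^2,\qquad N\langle\Pi_s\rangle\to0.
\label{product}
\end{equation}

The main step is that textures also control arbitrary entangled states of low energy. Let $g<1$ and $e+3J=O(1/N)$. Average the states over translations, which does not change $e$, $p$ or $\nu_\pm$, and pass to a subsequence on which $p$ and $\nu_\pm$ converge. Let $\Omega$ be the centered open square of integer side $R$. Part A of the supplementary material shows that, on a further subsequence, there is for every $R$ a random texture on $\Omega$ with the following properties, where $\E$ denotes its expectation:
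\begin{gather}
\Gamma=\int_\Omega\rho\,d^2z\le1,\label{pauli}\\
\E|D_\pm(z)|^2\le\pi\nu_\pm\quad\text{for almost all }z,\label{grad}\\
R^2p\le\E\tr(\Gamma-\Gamma^2),\label{pol}\\
\lim\langle\tau_\sigma\rangle=\lim_{\delta\to0}\E\tr\Big[\sigma\bigotimes_j\rho_\delta(z_j)\Big].\label{mom}
\end{gather}
In the last line, $\sigma$ is a fixed permutation of distinct sites $x_1,\dots,x_k$ with $x_j/\sqrt N\to z_j\in\Omega$, and $\rho_\delta(z)$ is the average of $\rho$ over the disc of radius $\delta$ around $z$. The $z_j$ may coincide.

\paragraph{Lower bound on the energy --}
Equation~\eqref{pauli} is a Pauli principle for the components of $u$, viewed as orbitals in the magnetic field of the Berry connection of $u$. We therefore need a Li--Yau inequality~\cite{LY} with the sharp constant. For a uniform field it is due to Erd\H os, Loss and Vougalter~\cite{ELV}, but here the field is arbitrary. In part B we derive the required form: for $0\le\eta\le1$, every finite-energy texture with $\Gamma\le1$ satisfies
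\begin{multline}
\int_\Omega\big[|D_+|^2+(1+\eta)|D_-|^2\big]\\
\ge\pi\big[R^2+\eta\tr(\Gamma-\Gamma^2)\big]-CR,
\label{LY}
\end{multline}
with an absolute constant $C$. Taking expectations and letting $R\to\infty$, we find
\begin{equation}
\nu_++(1+\eta)\nu_-\ge1+\eta p.
\label{key}
\end{equation}
With $\eta=\min[1,2g/(1-g)]$, Eq.~\eqref{nu} yields (ii). Subsequences on which $N(e+3J)$ diverges obey (ii) trivially. This also proves the lower bound in (i), which at $g=1$ follows directly from $h_\triangle\ge0$.

\paragraph{Variational states --}
A dual product state does not satisfy $\lambda_1\le N$, and the effect of a global projection is hard to control in infinite volume. In part C we instead join finite Landau level droplets through walls that use a small reserved set of colors. This gives physical states with
\begin{equation}
e\le-3J+(1-g)E_N+o(1/N)
\label{upper}
\end{equation}
for every $g\ge0$, and completes (i). Using only $(1-p)N$ equally populated colors, one gets $e+3J\simeq(1-g)E_N/(1-p)$. The slope in (ii) is therefore optimal for $g\ge1/3$.

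For $g>1$, Eq.~\eqref{upper} provides a fixed $N_0$ and a $c>0$ such that $e_0\le-3J-c$ at $N=N_0$ for all large $L$. The same states are available for all $N\ge N_0$. Since $e\ge-3J+2K_3\chi$, statement (iv) follows.

We now turn to the Gutzwiller projected states. Fix $n\ge2$ and let $N_s=nN$. Let $\varphi=(\varphi_1,\dots,\varphi_n)$ be an orthonormal basis of the lowest Landau level with $n$ flux quanta, holomorphic up to a common factor, with any boundary twist. These orbitals are the continuum form of the Hofstadter band used in Ref.~\cite{Nataf}. We fill them with all $N$ colors and project on one particle per site. With $u=\varphi/|\varphi|$ and $\Xi=\bigotimes_xu_x$, the result is proportional to $\mathcal G\Xi$, where
\begin{equation}
\langle\alpha_1\dots\alpha_{N_s}|\mathcal G\,\Xi\rangle=\det\big(u_x\otimes|\alpha_x\rangle\big)_{x}.
\end{equation}
The linear map $\mathcal G$ is $SU(n)$ invariant and obeys $\mathcal G\sigma=\tau_\sigma\mathcal G$. The $SU(n)$ singlets form an irreducible representation of the permutation group, so $\mathcal G^\dagger\mathcal G$ is proportional to the projector on them. The CSL is thus the singlet projection of a dual skyrmion crystal. (For such crystals see Ref.~\cite{KDM}, and for CSLs as melted non-coplanar magnets see Ref.~\cite{Hickey}.) Its energy is
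\begin{equation}
N_s(e+3J)=\frac{\int_{SU(n)}dU\sum_\triangle\langle\Xi|h_\triangle U^{\otimes N_s}|\Xi\rangle}{\int_{SU(n)}dU\prod_x\langle u_x|U|u_x\rangle}.
\label{gutz}
\end{equation}

We evaluate this by Laplace's method. The form $Q(X)=\int|(1-\rho)X\rho|^2$ vanishes only on scalars, since the $u(z)$ form a connected family spanning $\mathbb C^n$. The product over $x$ is therefore bounded by $Ce^{-cNd(U)^2}$, where $d(U)$ is the distance to the center of $SU(n)$. The center acts trivially. Magnetic translations act irreducibly on the Landau level, so $\int\rho=1$. As $\rho$ is smooth and periodic, $\sum_x\rho_x=N+O(1)$. For $U=e^{iX/\sqrt N}$ with $X$ traceless, the product thus tends to $e^{-Q(X)/2}$.

For $g\le1$, the three sites of $\triangle$ contribute to the numerator the expectation of $U^{\otimes3}$ in the vector $h_\triangle^{1/2}\bigotimes_{x\in\triangle}u_x$. This equals $\langle h_\triangle\rangle_\Xi[1+O(\|U-1\|)]$. By dominated convergence, Eq.~\eqref{gutz} equals $\sum_\triangle\langle h_\triangle\rangle_\Xi+o(1)$. A holomorphic texture of degree $n$ has $\int|D_+|^2=\pi n$, so Eq.~\eqref{product} gives exactly the right-hand side of Eq.~\eqref{energy}. Consequently (iii) applies to these wave functions when $n\to\infty$ sufficiently slowly with $N$.

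\paragraph{Correlation functions --}
Let $0<g<1$ and $e=e_0+o(1/N)$. Then $(1-g)(\nu_++\nu_-)+2g\nu_-\le1-g$ in the limit. Equation~\eqref{key} with $\eta=0$ forces
\begin{equation}
\nu_+=1,\qquad\nu_-=0,
\end{equation}
which proves the statement on $\chi$.

By Eq.~\eqref{grad}, $D_-=0$ almost surely. Locally, $\rho$ is then the projector on a holomorphic vector $F(z)$ (part D), and $\nabla^2\ln|F|^2=4|D_+|^2$. The overlap $T(z,w)=\tr\rho(z)\rho(w)$ satisfies
\begin{equation}
\nabla_z^2\ln T\ge-4|D_+(z)|^2,\qquad T(w,w)=1,
\end{equation}
because its zeros only add positive point masses. Jensen's formula bounds the mean of $\ln T$ on a circle $|z-w|=r$ in $\Omega$ from below by
\[
-\frac2\pi\int_{|z-w|<r}|D_+|^2\ln\frac r{|z-w|}\,d^2z .
\]
By Eq.~\eqref{grad}, the expectation of this quantity is at least $-\pi r^2$. Thus $f=\ln T+\pi|z-w|^2$ has a nonnegative expected mean on each circle. On the other hand, $\int_\Omega T\,d^2z=\tr\Gamma\rho(w)\le1$. Together these facts give
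\begin{equation}
\E\int_{|z-w|<r}e^{-\pi|z-w|^2}\big(e^f-1-f\big)\,d^2z\le e^{-\pi r^2}.
\end{equation}
The integrand is nonnegative and vanishes only for $f=0$. By Eq.~\eqref{mom}, the moments of $T(z,w)$ are limits of expectations of disjoint transpositions, so its distribution does not depend on $R$. We may therefore let $R$ and $r$ diverge. Using continuity, we conclude that almost surely
\begin{equation}
T(z,w)=e^{-\pi|z-w|^2}\quad\text{for all }z,w.
\end{equation}

The phases follow from Calabi's rigidity argument~\cite{Calabi}. The vector $F(z)=u(z)/\langle u(0)|u(z)\rangle$ is holomorphic on all of $\Omega$, with $|F(z)|^2=e^{\pi|z|^2}$. The function $\langle F(w)|F(z)\rangle$ is holomorphic in $(\bar w,z)$ and equals $e^{\pi\bar wz}$ for $w=z$, hence everywhere. Equation~\eqref{mom} now reads
\begin{equation}
\lim\langle\tau_\sigma\rangle=\exp\Big[\pi\sum_j\big(\bar z_{\sigma(j)}z_j-|z_j|^2\big)\Big].
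\label{loop}
\end{equation}
The limit does not depend on the subsequence, and it holds for every convergent choice of rescaled positions. The convergence is therefore uniform on bounded sets. This establishes (iii) for the translation averaged states, and part D removes the averaging.

\paragraph{Experimental considerations --}
For the Hubbard model with flux $\pi/2$ per triangle, third-order perturbation theory gives $J=2t^2/U$ and $K_3=6t^3/U^2$~\cite{Nataf}, that is, $g=2\sqrt3\,t/U$. At large $N$, an arbitrarily weak three-site term in Eq.~\eqref{H} thus suffices to select the CSL correlations. They also survive small color-dependent fields. A traceless field whose values spread over an interval of width $W$ lowers $e$ by at most $Wp$. By (ii), its ground states still have $p\to0$ and obey (iii) if $W$ is at most a fixed fraction, smaller than one, of $\min(2g,1-g)E_N$.

In the parametrization $\tan\theta=K_3/J$, the window is $0<\theta<\arctan(\sqrt3/2)\simeq0.227\pi$. The range suggested by the numerics for $N\le9$ extends further and includes $\theta=\pi/4$. By (iv), the flux $\pi/N$ description of that additional range cannot persist at large $N$.

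Our argument gives no rate of convergence, and hence no error bound for the values $N\le10$ available with cold atoms. Finding one is an open problem. Another is to promote Eq.~\eqref{cusp} to a spectral gap of order $J/N$ above $N$ singlets, which would require control of individual levels.

\clearpage
\onecolumngrid
\section*{Supplementary material}

\subsection*{A. The continuum limit}

We prove Eqs.~\eqref{pauli}--\eqref{mom}. The replacement of spins by block averages is modeled on the theory of hydrodynamic limits~\cite{GPV}. The states are translation invariant with $e+3J=O(1/N)$, and $g<1$. By Eq.~\eqref{triangle}, $\langle\Pi_\pm\rangle$, $\langle\Pi_s\rangle$ and the nearest-neighbor $\langle1-\tau_{ij}\rangle$ are all $O(1/N)$.

Let $\|X\|_2=\langle X^\dagger X\rangle^{1/2}$. For unitaries, $\|UV-1\|_2\le\|U-1\|_2+\|V-1\|_2$. Since $\tau_{xy}$ is a product of $O(|x-y|)$ nearest-neighbor transpositions,
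\begin{equation}
\|\tau_{xy}-1\|_2\le C|x-y|/\sqrt N.
\label{swap}
\end{equation}

\emph{Construction of $\rho$.} Consider the $m=R^2N+O(\sqrt N)$ sites with $x/\sqrt N\in\Omega$. By Schur--Weyl duality, the representation $\tau$ on them contains only diagrams with $\lambda_1\le N$. The irreducible representation $\lambda$ is also realized by ordinary permutations on the $U(m)$ highest weight vectors of weight $\lambda$ in $(\mathbb C^m)^{\otimes m}$. Hence a mixture of such vectors reproduces all $\langle\tau_\sigma\rangle$ on these sites. We work in this dual state, and embed $\mathbb C^m$ in the space of square-summable sequences.

For a continuous function $\Phi$ on $\bar\Omega$ with values in matrices of a fixed finite size, let
\[
M(\Phi)=\frac1N\sum_x\Phi(x/\sqrt N)_x ,
\]
where the subscript indicates the dual spin acted on. These operators are uniformly bounded. Their commutators with each other, and with bounded operators on a fixed number of sites, are $O(1/N)$.

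By a diagonal argument, the expectations of all polynomials in a countable dense family of the $M(\Phi)$ converge, for all integers $R$ at once. The limit is a positive functional on a commutative algebra with bounded generators. By the spectral theorem it is a probability measure on linear functionals $\Phi\mapsto M(\Phi)$. If $0\le\Phi(z)\le f(z)\mathbf1$, then $0\le M(\Phi)\le\int f$ almost surely. Therefore $M(\Phi)=\int\tr\Phi\rho$, with $\rho\ge0$ and $\tr\rho\le1$.

Raising operators annihilate the dual state, so $\Gamma$ is diagonal. Its entries $\gamma_c$ are the limits in distribution of $\lambda_c/N$. Thus $1\ge\gamma_1\ge\gamma_2\ge\dots$, which is Eq.~\eqref{pauli}.

\emph{No weight is lost.} Let $Q$ project on the dual colors $c>d$. Consider a disc of radius $\delta$ in $\Omega$, containing $s\simeq\pi\delta^2N$ sites. If we fix the set of all sites with colors above $d$, the corresponding component of a highest weight vector has highest weight $(\lambda_{d+1},\lambda_{d+2},\dots)$ for $U(m-d)$. Permutations of those of these sites that lie in the disc therefore act through diagrams with rows no longer than $\lambda_{d+1}\le m/d$. The sum of all transpositions equals the sum of the contents of the diagram, so
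\[
\sum_{x\ne y\in\rm disc}\langle Q_xQ_y\tau_{xy}\rangle\le sm/d .
\]
Also, $\langle Q_xQ_y(1-\tau_{xy})\rangle\le\langle1-\tau_{xy}\rangle\le C\delta^2$. Summing and dividing by $s^2$, we get
\begin{equation}
\E\Big(1-\sum_{c\le d}\rho_\delta(z)_{cc}\Big)^2=\lim\Big\langle\Big(\frac1s\sum_{x\in\rm disc}Q_x\Big)^2\Big\rangle\le C\delta^2+\frac{CR^2}{d\,\delta^2}.
\label{tight}
\end{equation}
Letting $d\to\infty$ and then $\delta\to0$ shows that $\tr\rho=1$ almost everywhere.

\emph{Local observables.} Let $O$ act on distinct sites $x_1,\dots,x_k$ with $x_j/\sqrt N\to z_j$. By Eq.~\eqref{swap}, moving each $x_j$ by at most $\delta\sqrt N$ changes $\langle O\rangle$ by at most $C_k\delta\|O\|$. We average over such moves. Coincidences have probability $O(1/N)$, so for a finite matrix $O$,
\begin{equation}
\limsup\Big|\langle O\rangle-\E\tr\Big[O\bigotimes_j\rho_\delta(z_j)\Big]\Big|\le C_k\delta\|O\|.
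\label{replace}
\end{equation}
The same argument applies with fixed polynomials in the $M(\Phi)$ inserted on both sides, since these commute with transpositions up to $O(1/N)$.

Equations~\eqref{tight} and~\eqref{replace} show that $\limsup\langle Q_{x_j}\rangle\to0$ as $d\to\infty$. Hence Eq.~\eqref{replace} extends to all bounded $O$, which proves Eq.~\eqref{mom}. For a nearest-neighbor transposition it gives $\E\tr\rho(z)^2=1$ almost everywhere. Thus $\rho$ is a rank-one projector.

\emph{Gradients.} Consider a random test field $\Phi=\sum_lf_l\Phi_l(z)$. Here the sum is finite, the $\Phi_l$ are smooth, compactly supported finite matrices, and the $f_l$ are polynomials in the $M$'s. For a triangle with center $z$ and vertices $z+\zeta_j$, put
\[
Y_\triangle=\sum_lf_l\sum_{j=1}^3\zeta_j\,\Phi_l(z)_j .
\]
The six values of $\zeta$ belonging to a site satisfy $\sum\zeta=\sum\zeta^2=0$ and $\sum|\zeta|^2=2\ell^2/N$. A Taylor expansion gives
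\[
\sum_\triangle\langle Y_\triangle\rangle\to-2\ell^2\,\E\int\tr(\rho\,\bar\partial\Phi).
\]
We have $\|Y\|=O(N^{-1/2})$ and $\tau_{123}Y\tau_{123}^{-1}=\omega Y+O(N^{-3/2})$. Thus $Y$ multiplies the eigenvalue of the cyclic permutation by $\omega$, and
\[
Y=\Pi_+Y+Y\Pi_-+\Pi_-Y\Pi_++O(N^{-3/2}).
\]
The third term has expectation $O(N^{-3/2})$. By the Cauchy--Schwarz inequality,
\[
|\langle Y\rangle|\le\langle\Pi_+\rangle^{1/2}\langle Y^\dagger Y\rangle^{1/2}+\langle\Pi_-\rangle^{1/2}\langle YY^\dagger\rangle^{1/2}+O(N^{-3/2}).
\]
For almost every $z$, Eq.~\eqref{replace} and $\sum_j\zeta_j=0$ give
\[
N\langle Y^\dagger Y\rangle\to\ell^2\,\E|(1-\rho)\Phi\rho|^2,\qquad N\langle YY^\dagger\rangle\to\ell^2\,\E|\rho\Phi(1-\rho)|^2 .
\]
We sum over the $2N$ triangles per unit area, using bounded convergence. Up and down triangles are combined by concavity of the square root. The result is
\begin{equation}
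\Big|\E\int\tr(\rho\,\bar\partial\Phi)\Big|\le\int\Big[\big(\pi\nu_+\E|(1-\rho)\Phi\rho|^2\big)^{1/2}+\big(\pi\nu_-\E|\rho\Phi(1-\rho)|^2\big)^{1/2}\Big].
\label{weak}
\end{equation}

The test fields are dense among square-integrable random fields. By the Riesz theorem, $\bar\partial\rho$ and its adjoint $\partial\rho$ are square integrable. After an integration by parts, Eq.~\eqref{weak} extends to all square-integrable $\Phi$. From $\rho^2=\rho$ we have $\bar\partial\rho=D_-+D_+^\dagger$ and $D_\pm=(1-\rho)D_\pm\rho$. Choose $\Phi=D_+$, or $\Phi=D_-^\dagger$, on a measurable set $S\subset\Omega$ and zero elsewhere. This gives
\[
\int_S\E|D_\pm|^2\le\int_S\big(\pi\nu_\pm\E|D_\pm|^2\big)^{1/2}.
\]
Since $S$ is arbitrary, Eq.~\eqref{grad} follows.

\emph{Color imbalance.} Suppose that $k\le N$ physical colors have mean density above $1/N$. Their total occupation of the $m$ sites is at most the sum of the $k$ longest rows of the physical diagram. This sum is $\sum_c\min(\lambda_c,k)\le kR^2+\sum_{c>R^2}\lambda_c$. By translation invariance,
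\[
mp\le k(R^2-m/N)+\Big\langle m-\sum_{c\le R^2}\lambda_c\Big\rangle .
\]
In the limit $R^2p\le\E\Sigma$, where $\Sigma=\sum_{c\le R^2}(1-\gamma_c)=\sum_{c>R^2}\gamma_c$. With $\gamma_*=\gamma_{R^2}$, monotonicity gives
\[
\sum_c\gamma_c(1-\gamma_c)\ge\gamma_*\Sigma+(1-\gamma_*)\Sigma=\Sigma ,
\]
which proves Eq.~\eqref{pol}.

\subsection*{B. The kinetic energy inequality}

Let $(a_1,a_2)$ be a smooth vector potential with compact support in $\Omega$, and let $A=-2i\bar\partial-(a_1+ia_2)$. Let $\psi=(\psi_1,\dots,\psi_d)$ be smooth with compact support in $\Omega$, and assume $\gamma=\sum_c|\psi_c\rangle\langle\psi_c|\le1$ on $L^2(\Omega)$. We first show that, for $0\le\eta\le1$,
\begin{equation}
\|A^\dagger\psi\|^2+(1+\eta)\|A\psi\|^2\ge4\pi\big[2\tr\gamma-R^2+\eta\tr(\gamma-\gamma^2)\big].
\label{kin}
\end{equation}

\emph{A sum rule.} Close $\Omega$ into a torus. For $q\in\mathbb C$ set $A_q=A-q$, $K=A_q^\dagger A_q$ and $K'=A_qA_q^\dagger$. Denote the eigenvalues of $K$ and $K'$ by $\kappa_i$ and $\kappa'_k$, their orthonormal eigenvectors by $|i\rangle$ and $|k'\rangle$, and let $w_{ik}=\langle i|k'\rangle$. The weights $|w_{ik}|^2$ are those used by Nussbaum and Szko\l a~\cite{NS}. Define a positive measure on $[0,\infty)$ by
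\[
\int f\,d\mu=\operatorname*{avg}_q\int_0^1ds\sum_{i,k}|w_{ik}|^2f(\xi),\qquad\xi=s\kappa_i+(1-s)\kappa'_k ,
\]
where $q$ runs over the Brillouin zone of the torus. Duhamel's formula and $A_qe^{-tK}A_q^\dagger=K'e^{-tK'}$ give
\begin{align*}
\partial_q\partial_{\bar q}\tr e^{-tK}&=-t\tr e^{-tK}+t^2\int_0^1ds\,\tr\big(e^{-stK}K'e^{-(1-s)tK'}\big)\\
&=-t\int_0^1ds\sum_{i,k}|w_{ik}|^2(1-t\xi)e^{-t\xi}.
\end{align*}
The second equality uses $(1-t\xi)e^{-t\xi}=\partial_s(se^{-t\xi})-t\kappa'_ke^{-t\xi}$.

By gauge invariance $\tr e^{-tK}$ is periodic in $q$, so the left-hand side averages to zero. Hence $Z(t)=\int e^{-t\xi}d\mu$ obeys $(tZ)'=0$. By uniqueness of Laplace transforms, $d\mu=\mu_0\,d\xi$ with a constant $\mu_0$.

The operators $K$ and $K'$ differ from the magnetic Laplacian by $\pm B$, where $B=\partial_1a_2-\partial_2a_1$. Convexity of the exponential and the diamagnetic inequality give $Z(t)\le e^{t\|B\|_\infty}\tr e^{t\nabla^2}$. Letting $t\to0$, we obtain $\mu_0\le R^2/4\pi$.

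\emph{Completing the square.} Since $\psi$ has compact support, we can multiply it by the plane wave that compensates $q$. For the resulting density matrix, still called $\gamma$, we have $\tr\gamma K=\|A\psi\|^2$ and $\tr\gamma K'=\|A^\dagger\psi\|^2$ for every $q$.

Put $X=4\pi-K$ and $Y=4\pi-K'$, with eigenvalues $x_i$ and $y_k$. Let $\gamma_{ik}=\langle i|\gamma|k'\rangle$, and let a superscript $+$ denote the positive part. Using $X+|X|=2X^+$, we find
\begin{align*}
\tr\gamma(X+Y)+\tr(\gamma-\gamma^2)(|X|+|Y|)
&=\sum_{i,k}\Big[2(x_i^++y_k^+)\operatorname{Re}(\gamma_{ik}\bar w_{ik})-(|x_i|+|y_k|)|\gamma_{ik}|^2\Big]\\
&\le\sum_{i,k}|w_{ik}|^2\frac{(x_i^++y_k^+)^2}{|x_i|+|y_k|}\\
&=2\int_0^1ds\sum_{i,k}|w_{ik}|^2\big(sx_i+(1-s)y_k\big)^+ .
\end{align*}
The last equality is checked separately for each choice of signs of $x_i$ and $y_k$, with $0/0=0$. The average of the last line over $q$ is $2\int(4\pi-\xi)^+d\mu\le4\pi R^2$.

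Finally, $|X|\ge\eta X$ and $0\le\gamma-\gamma^2\le\gamma$. The second trace on the left is therefore at least $\eta[4\pi\tr(\gamma-\gamma^2)-\|A\psi\|^2]$. This proves Eq.~\eqref{kin}.

\emph{Application to textures.} Choose a smooth cutoff $0\le\phi\le1$ with compact support in $\Omega$ and $|\nabla\phi|\le C$, equal to one at distances greater than one from the boundary. For smooth $\rho$, choose a smooth unit vector $u$, and take its Berry connection as the vector potential on the support of $\phi$. For $\psi=\phi u$,
\[
|A^\dagger\psi|^2=4\phi^2|D_+|^2+|\nabla\phi|^2,\qquad|A\psi|^2=4\phi^2|D_-|^2+|\nabla\phi|^2 .
\]
Equation~\eqref{kin} applies after truncating $\psi$ to $d$ components and letting $d\to\infty$. The nonzero spectrum of $\gamma$ is that of $\int\phi^2\rho\le\Gamma$, which differs from $\Gamma$ by $O(R)$ in trace norm. Since $\tr\Gamma=R^2$, Eq.~\eqref{LY} follows.

If $\rho$ only has square-integrable derivatives, we use the approximation of Schoen and Uhlenbeck~\cite{SU}. Mollify $\rho$ on a scale $\delta$, in a slightly smaller square containing the support of $\phi$. By the two-dimensional Poincar\'e inequality, the squared distance of the result from the rank-one projectors is at most $C\int_{|w-z|<\delta}|\nabla\rho|^2$, which tends to zero uniformly in $z$. The projector on its largest eigenvalue is thus a smooth texture, and converges to $\rho$ in the Sobolev space $H^1$. We apply the previous step to it, multiplying $\psi$ by a constant $1-o(1)$ to keep $\gamma\le1$, and let $\delta\to0$.

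\subsection*{C. Trial states in the thermodynamic limit}

We prove Eq.~\eqref{upper}. Fix a small $\epsilon>0$ and a large $R$.

\emph{The texture.} The rescaled torus has diverging area. It therefore carries a line bundle with uniform magnetic field $2b$ and integer total flux, such that $b\to\pi/(1-3\epsilon)$. Each function below is turned into a section of this bundle by using the symmetric gauge around its own center. A change of gauge alters a dual product state only by an overall phase.

Tile the torus with equal rhombic blocks of side between $R$ and $2R$. In each block, let $v(z)\in\mathbb C^D$ be the normalization of
\[
e^{-b|z|^2/2}\Big(\sqrt{b^k/k!}\;z^k\Big)_{0\le k<D}.
\]
This texture has $D_-=0$. Without truncation, the vector is normalized, has $|D_+|^2=b$ and a covariant derivative of constant norm, and satisfies $\int_{\mathbb C}|v\rangle\langle v|=\pi/b$. We can thus fix $D=D(R,\epsilon)$ so that, on the block, $|D_+|^2=b+O(\epsilon)$, the covariant derivative is bounded independently of $R$, and $\int|v\rangle\langle v|\le1-2\epsilon$.

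Next take a fine rhombic grid on the torus, with cell area between $\epsilon/40$ and $\epsilon/20$, whose number of cells in each direction is a multiple of three. Choose smooth real functions $\phi_i$ with $\sum_i\phi_i^2=1$, which are translates of each other and are supported on the four cells around the vertex $i$. Then $\int\phi_i^2\le\epsilon/20$. Define
\[
u=(\sin\vartheta)\,v\ \oplus\ (\cos\vartheta)\,(\phi_i)_i ,
\]
with orthogonal copies of $\mathbb C^D$ for different blocks. The smooth angle $\vartheta$ vanishes within distance 1 of the block boundaries, equals $\pi/2$ beyond distance 2, and has a gradient bounded independently of $R$.

The walls, where $\vartheta\ne\pi/2$, cover a fraction $O(1/R)$ of the torus. There $|D_\pm|$ is bounded by the norm of the covariant derivative of $u$, and hence by a constant depending only on $\epsilon$. By Eq.~\eqref{product}, the dual product state $\Xi$ has
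\begin{equation}
e+3J\le E_N\big[1-g+O(\epsilon)+C_\epsilon/R+o(1)\big].
\label{trial}
\end{equation}

\emph{Transfer to $N$ colors.} We call each block and each $\phi_i$ a species $j$, with dual space $V_j=\mathbb C^D$ or $\mathbb C$. Give all blocks the same $\lfloor(1-\epsilon)N\rfloor$ physical colors. Divide the $\phi_i$ into nine classes according to their grid coordinates modulo three, and give each class its own $\lfloor\epsilon N/9\rfloor$ further colors. Let $N_j$ be the number of colors of species $j$. Species that share colors have supports at least $c\sqrt N$ lattice spacings apart.

Call the subspace of $V_j^{\otimes k}$ with $\lambda_1\le N_j$ good. By Schur--Weyl duality, it maps isometrically into $(\mathbb C^{N_j})^{\otimes k}$ tensored with an ancilla, in such a way that $\sigma$ becomes $\tau_\sigma$. Enlarging the ancilla, we extend this map arbitrarily to an isometry $I_{j,k}$ on all of $V_j^{\otimes k}$.

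Consider an assignment of sites to species in which each species stays within one lattice spacing of its support. Let $\varsigma$ be the permutation that sorts the sites by species, keeping a fixed order within each. On this sector define
\[
I=\tau_\varsigma^{-1}\Big(\bigotimes_jI_{j,k_j}\Big)\varsigma ,
\]
where $k_j$ is the number of sites of species $j$. The color and position of a spin determine its species. Different assignments thus have orthogonal images, and $I$ is an isometry on their span. Tracing out the ancillas in $I\Xi$ gives a physical state.

Let $\sigma$ permute the sites of one triangle, and let $\varsigma'$ sort the permuted assignment. Then $\varsigma'\sigma\varsigma^{-1}$ permutes only within the species present on that triangle. Hence $\tau_\sigma I=I\sigma$ on all components in which these species are good. Only a bounded number of species meet a given triangle, so it remains to bound the probability that one species is not good.

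We argue as in spectrum estimation~\cite{KW}. Let $d_\lambda$ be the dimension of the representation $\lambda$ of $U(V_j)$. Averaging the projector on its highest weight vector over the group gives $1/d_\lambda$ times the identity. The probability of $\lambda$ is therefore at most $d_\lambda$ times the largest probability that a unit orbital in $V_j$ is occupied at least $\lambda_1$ times. In $\Xi$, such an occupation is a sum of independent Bernoulli variables. Its mean is at most $(1-2\epsilon)N+o(N)$ for a block, and at most $\epsilon N/20+o(N)$ for a wall species. By the Chernoff bound, it exceeds $N_j$ with probability at most $e^{-cN}$. The number of diagrams and the $d_\lambda$ are polynomial in $N$.

The physical state thus reproduces every $\langle h_\triangle\rangle_\Xi$ up to an error exponentially small in $N$, uniformly in $N_s$. Letting $R\to\infty$ and then $\epsilon\to0$ in Eq.~\eqref{trial} proves Eq.~\eqref{upper}.

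\subsection*{D. Completion of the proof of (iii)}

\emph{Regularity.} If $D_-=0$, then $\bar\partial\rho=[\rho,\bar\partial\rho]$ and $\partial\rho=-[\rho,\partial\rho]$. Differentiating and adding gives
\[
\partial\bar\partial\rho=[\partial\rho,\bar\partial\rho]
\]
in the sense of distributions. Wente's lemma~\cite{Wente} states that, for $f_1,f_2\in H^1$ on a disc, the solution of $\nabla^2w=\nabla f_1\times\nabla f_2$ with zero boundary values is continuous, with $\|w\|_\infty\le C\|\nabla f_1\|_{L^2}\|\nabla f_2\|_{L^2}$. The $(c,c')$ element of the commutator is a sum of such Jacobians, and $\sum_{c''}\|\nabla\rho_{cc''}\|_{L^2}\|\nabla\rho_{c''c'}\|_{L^2}$ is finite. All matrix elements of $\rho$ are therefore continuous. Since $|\rho|=1$, $\rho$ is continuous in norm.

Near a point $z_0$, put $u_0=u(z_0)$ and $F=\rho u_0/\langle u_0|\rho|u_0\rangle$. Because $D_-=0$, the vector $\bar\partial F$ is parallel to $F$. It is also orthogonal to $u_0$, because $\langle u_0|F\rangle=1$. Hence $\bar\partial F=0$, and $F$ is holomorphic by Weyl's lemma.

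\emph{Removing the translation average.} Let $w$ be the right-hand side of Eq.~\eqref{loop}. Let $\mathcal W_y$ be the average of $\tau_{\sigma_y}$ over displacements of each of its $k$ sites by at most $\delta\sqrt N$, discarding coincidences. Now $\langle\cdot\rangle$ denotes the original state and $\langle\cdot\rangle_{\rm av}$ its translation average. Equation~\eqref{swap} for the latter, and the Cauchy--Schwarz inequality, give
\[
\frac1{N_s}\sum_y\big|\langle\tau_{\sigma_y}\rangle-\langle\mathcal W_y\rangle\big|^2\le C\delta^2,\qquad
\frac1{N_s}\sum_y\big|\langle\mathcal W_y\rangle-w\big|^2\le\big\langle(\mathcal W_0-w)^\dagger(\mathcal W_0-w)\big\rangle_{\rm av}.
\]
Up to $O(1/N)$, $\mathcal W_0^\dagger\mathcal W_0$ is an average of products of two permutations with disjoint supports. Equation~\eqref{loop} factorizes on such products and is smooth in the positions, so the last expectation tends to a value of order $\delta^2$. Letting $\delta\to0$ proves Eq.~\eqref{corr}.

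\end{document}
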